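\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mg}[1]{\mathfrak{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Holomorphic classification of semi-superattracting saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the holomorphic classification of dominant germs $f:(\nC^2,0)\to(\nC^2,0)$ with eigenvalues $0$ and $\lambda$, where $\abs{\lambda}>1$. The answer depends on the order $d$ with which $f$ attracts towards its unstable curve.
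For $d=1$ we solve the problem. Rigid germs have convergent normal forms, with two free power series in two variables as moduli, whereas every formal conjugacy between non-rigid germs converges. In particular, a generic germ is determined by $\lambda$ and one formal power series in one variable.
For $d\geq2$ we show that no such solution exists. In every formal class of rigid germs the equivalence relation $E_1$ reduces to holomorphic conjugacy, so there are no complete Borel invariants, even up to the action of a Polish group.
\end{abstract}

\section*{Introduction}

The purpose of this paper is to decide when two non-invertible germs with a repelling direction are holomorphically conjugated.

\begin{defn}
A \textbf{saddle} is a holomorphic germ $f:(\nC^2,0)\to(\nC^2,0)$ with $\det df\not\equiv0$ such that $df_0$ has eigenvalues $0$ and $\lambda$, with $\abs{\lambda}>1$.
\end{defn}

A saddle has a holomorphic stable curve and a holomorphic unstable curve (see \cite[Remark 2.5]{Ru}). Taking them as axes, and linearizing $f$ on the unstable one by K{\oe}nigs' Theorem, we can write
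\begin{equation}\label{eqn:form}
f(z,w)=\big(\lambda z e^{A(z,w)},\ w^dF(z,w)\big),\qquad A(z,0)\equiv0,\quad F(z,0)\not\equiv0 .
\end{equation}
Here $d\geq1$, and the order $c$ of $F(z,0)$ satisfies $c+d\geq2$. The triple $(\lambda,c,d)$ is a formal invariant, which we shall call the \textbf{type} of $f$.

\begin{defn}
A germ is \textbf{rigid} if the union of the critical sets of its iterates is a forward invariant curve with normal crossings (or is empty).
\end{defn}

A saddle is rigid exactly when $F$ is the product of $z^c$ and a unit (Lemma \ref{lem:critical}).

Every dominant germ in dimension two becomes rigid at a suitable infinitely near point. This is due to Favre and Jonsson \cite{FJ} for superattracting germs, and to Ruggiero \cite{Ru} in general. Attracting rigid germs were classified holomorphically by Favre \cite{Fa}. For saddles, Ruggiero proved that a rigid germ of type $(\lambda,c,d)$ is \emph{formally} conjugated to
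\begin{equation}\label{eqn:formalnf}
(z,w)\mapsto\big(\lambda z,\ z^cw^d(1+\varepsilon z^l)\big),
\end{equation}
where $l\geq1$, $\varepsilon\in\{0,1\}$, and $\varepsilon=0$ unless $\lambda^l=d$ (see \cite[Theorem 0.8]{Ru}). He also gave two examples where the conjugacy diverges, and left the holomorphic classification open. Partial holomorphic normalizations for $c=0$, the case of repelling fixed points at infinity of regular polynomial maps, are used in \cite{DFR}. In his list of open problems, Abate \cite{Ab} suggests that a holomorphic classification of non-invertible germs may be too much to ask.

We shall see that for saddles it is too much to ask precisely when $d\geq2$. Let us begin with $d=1$, and denote by $\mc{A}_c$ the space of convergent series that involve only monomials $z^nw^m$ with $0\leq n<cm$.

\begin{thm}\label{thm:normalform}
Every rigid saddle of type $(\lambda,c,1)$ is holomorphically conjugated to a germ
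$$
(z,w)\mapsto\big(\lambda z e^{A(z,w)},\ z^cw\,e^{B(z,w)}\big),\qquad A,B\in\mc{A}_c .
$$
The germs given by $(A,B)$ and $(A',B')$ are holomorphically conjugated if and only if $(A,B)=(A',B')\circ\ell$ for a linear map $\ell(z,w)=(az,bw)$ with $a^c=1$ and $b\neq0$.
\end{thm}

So the single formal class of type $(\lambda,c,1)$ in \eqref{eqn:formalnf} splits into an infinite dimensional moduli space. For non-rigid germs the opposite happens.

\begin{thm}\label{thm:convergence}
Every formal conjugacy between two non-rigid saddles of type $(\lambda,c,1)$ is convergent.
\end{thm}

Let us call a saddle \textbf{generic} if, in linear coordinates where $df_0(z,w)=(\lambda z,0)$, the coefficients of $zw$ and $w^2$ in its second component are both non-zero.

\begin{cor}\label{cor:generic}
A generic saddle is formally conjugated to exactly one map
$$
(z,w)\mapsto\big(\lambda z,\ zw+b(z)w^2\big),\qquad b\in\nC[[z]],\quad b(0)=1 .
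$$
Two generic saddles are holomorphically conjugated if and only if they have the same $\lambda$ and the same $b$.
\end{cor}

To state our result for $d\geq2$ we use the language of Borel reductions (see \cite{Fo} for its role in dynamics).

\begin{defn}
Let $\mc{X}$ be the compact space of infinite matrices, indexed by $\nN^*\times\nN^*$, with entries in $\{0,1\}$. We write $x\mathrel{E_1}y$ if all but finitely many rows of $x$ coincide with the corresponding rows of $y$.
\end{defn}

\begin{thm}\label{thm:wild}
Let $f$ be a rigid saddle of type $(\lambda,c,d)$ with $d\geq2$. There is a family $(F_x)_{x\in\mc{X}}$ of rigid saddles formally conjugated to $f$, defined on a common polydisk and with Taylor coefficients continuous in $x$, such that
$$
F_x\text{ and }F_y\text{ are holomorphically conjugated}\iff x\mathrel{E_1}y .
$$
\end{thm}

Kechris and Louveau \cite[Theorem 4.2]{KL} proved that no Borel map $I$ from $\mc{X}$ to a standard Borel space with a Borel action of a Polish group can be such that $x\mathrel{E_1}y$ exactly when $I(x)$ and $I(y)$ lie in the same orbit. Endow sets of germs with the Borel structure generated by the Taylor coefficients. We obtain at once:

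\begin{cor}\label{cor:wild}
On a formal class of rigid saddles with $d\geq2$, holomorphic conjugacy is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{cor}

This excludes every Borel classification by sequences of numbers, by countable structures, or by finitely many power series up to the action of a Lie group. In particular it excludes normal forms as in Theorem \ref{thm:normalform} and invariants of \'Ecalle--Voronin type. It applies already to the germs formally conjugated to $(2z,w^2)$.

The difference between the two cases comes from the way the model $(\lambda z,z^cw^d)$ acts on the slope $n/m$ of a monomial $z^nw^m$. If $d=1$ the action is a translation, and the slopes in $[0,c)$ form a fundamental domain. If $d\geq2$ it is a contraction. Terms of bounded slope can then be removed, but on a polydisk that shrinks as the bound grows, and this produces the rows of $E_1$.

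Several ideas come from elsewhere. Theorem \ref{thm:normalform} is a non-linear analogue of the Birkhoff--Guenther normal form for linear $q$-difference systems \cite{BG,RSZ}; a non-linear example of such a classification is treated by Menous \cite{Me}. It is also close to Ilyashenko's work \cite{Il} on positive neighborhoods of elliptic curves (see Remark \ref{rem:elliptic}). The factorization by slopes, and the analyticity of its factors, appear in the work of Kontsevich and Soibelman \cite{KS}; we prove the quantitative version that we need. Theorem \ref{thm:convergence} resembles the formal rigidity of most non-abelian groups of germs in one variable \cite{CM}, although the mechanism is different.

The paper has four sections. The first contains the basic facts on saddles and the estimates used throughout. In the second we prove Theorems \ref{thm:normalform} and \ref{thm:convergence} and Corollary \ref{cor:generic}. The third is devoted to Theorem \ref{thm:wild}. The last one contains an example and some remarks, including the cases that we leave open.

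\section{Saddles and Formal Transformations}

We denote by $\mg{m}$ the maximal ideal of $\nC[[z,w]]$, and write the composition of maps by juxtaposition. A formal conjugacy from $f$ to $g$ is an invertible formal map $\Phi$ with $\Phi f=g\Phi$.

\subsection*{Invariant curves and critical curves}

\begin{lem}\label{lem:axes}
A formal conjugacy between two (possibly formal) maps of the form \eqref{eqn:form} is of the form $(zU_1,wU_2)$, where $U_1,U_2$ are units. In particular it preserves the type.
\end{lem}

\begin{proof}
The linear part of the conjugacy is diagonal. So it is enough to show that the axes are the only smooth invariant formal curves of $f=(f_1,f_2)$ tangent to the axes. If $w=\gamma(z)$ is invariant, then $\gamma(f_1(z,\gamma))=f_2(z,\gamma)$. If $z=\gamma(w)$ is invariant, then $f_1(\gamma,w)=\gamma(f_2(\gamma,w))$. Since $f_2\in w\mg{m}$, in both cases a non-zero $\gamma$ would make the order of the right hand side larger than that of the left hand side.
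\end{proof}

By a \textbf{branch} we mean an irreducible germ of curve different from the axes. Its \textbf{contact} is the ratio $\ord w/\ord z$, computed along a parametrization.

\begin{lem}\label{lem:critical}
Let $f$ be a saddle as in \eqref{eqn:form}. If $F$ is $z^c$ times a unit, then $f$ is rigid. Otherwise the critical set of $f$ contains a branch $\Gamma$ such that all the $f^j(\Gamma)$ are branches, with contact tending to $\infty$; in particular $f$ is not rigid.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eqn:jac}
w\det df=\partial_zf_1\cdot w\partial_wf_2-\lambda e^A\,(w\partial_wA)\,(z\partial_zf_2).
\end{equation}
In the first case $\det df$ is $z^cw^{d-1}$ times a unit, and $f$ is rigid.

In the second case write $f_2=\sum_{m\geq d}a_m(z)w^m$. Some $a_m$ has order less than $c=\ord a_d$. Thus $c\geq1$, and $\mu_0=\max_{m>d}(c-\ord a_m)/(m-d)$ is positive. Give $z,w$ the weights $1,\mu_0$, and set $t=w/z^{\mu_0}$. The initial part of $f_2$ is $z^{c+d\mu_0}P(t)$, where the polynomial $P$ vanishes at $0$ and has at least one other root. The initial part of \eqref{eqn:jac} is $\lambda z^{c+d\mu_0}tP'(t)$.

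The roots of $P$ account for at most $\deg P-2$ roots of $P'$, counted with multiplicity. So there is $t_0$ with $P'(t_0)=0$ and $P(t_0)\neq0$. By the Newton--Puiseux Theorem there is a critical branch $\Gamma$ given by $w=t_0z^{\mu_0}+\cdots$. Its image has contact $c+d\mu_0>\mu_0$. On a branch of contact $\mu>\mu_0$ the term $a_dw^d$ dominates in $f_2$, so the image has contact $c+d\mu\geq\mu+1$.
\end{proof}

\subsection*{Estimates}

For $\theta=(\theta_1,\theta_2)$ with entries in $\mg{m}$ we set
$$
[\theta]=(ze^{\theta_1},we^{\theta_2}).
$$
These maps form a group, with
\begin{equation}\label{eqn:law}
[\alpha][\beta]=\big[\beta+\alpha\circ[\beta]\big].
\end{equation}
Coefficients, norms and congruences of $[\theta]$ will always mean those of $\theta$. For a polyradius $\rr=(r,s)$ we put
$$
\norm{\theta}_\rr=\sum_{n,m}\abs{\theta_{n,m}}r^ns^m,
$$
where $\theta_{n,m}$ is the coefficient of $z^nw^m$ and $\abs{\,\cdot\,}$ is the maximum norm. When $\rr$ is fixed, we abbreviate $\norm{\cdot}_{e^t\rr}$ to $\norm{\cdot}_t$. Upper bounds for these norms pass to coefficientwise limits.

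\begin{lem}\label{lem:estimates}
Let $\delta>0$.
\begin{enumerate}[(i)]
\item If $\norm{\beta}_t\leq\delta$, then $\norm{\alpha\circ[\beta]}_t\leq\norm{\alpha}_{t+\delta}$.
\item If $\norm{\beta}_t,\norm{\beta'}_t\leq\delta/2$, then
$\norm{\alpha\circ[\beta]-\alpha\circ[\beta']}_t\leq\delta^{-1}\norm{\alpha}_{t+\delta}\norm{\beta-\beta'}_t$.
\item Suppose $S=\sum_k\norm{\Theta_k}_t\leq\delta$. Let $\Pi$ be a finite or $\mg{m}$-adically convergent product of the $\Theta_k^{\pm1}$, in which each index is used once. Then $\norm{\Pi}_{t-2\delta}\leq S$.
\end{enumerate}
\end{lem}

\begin{proof}
Composition with $[\beta]$ multiplies $z^nw^m$ by $e^{n\beta_1+m\beta_2}$, and the norm is submultiplicative. This gives (i). With the inequality $ke^{k\delta/2}\leq\delta^{-1}e^{k\delta}$ for $k=n+m$, it also gives (ii).

The inverse of $[\alpha]$ is $[\beta]$, where $\beta$ is the $\mg{m}$-adic limit of the iteration $\beta\mapsto-\alpha\circ[\beta]$ started at $0$. Hence $\norm{\Theta_k^{\pm1}}_{t-\delta}\leq\norm{\Theta_k}_t$ by (i). Now (iii) follows from \eqref{eqn:law} and (i), adding one factor at a time on the left.
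\end{proof}

\subsection*{Factorization by slopes}

Let $\mc{G}$ be the group of the formal maps $[\theta]$ with $w\mid\theta$. The \textbf{slope} of a monomial $z^nw^m$ with $m\geq1$ is $n/m$. The slope of a product of two monomials lies between the slopes of the factors. So for $\tau>0$ the elements of $\mc{G}$ involving only slopes $<\tau$ form a subgroup $\mc{G}_{<\tau}$, and those involving only slopes $\geq\tau$ form a subgroup $\mc{G}_{\geq\tau}$.

\begin{lem}\label{lem:factor}
Fix $\tau>0$. Every $\Theta\in\mc{G}$ can be uniquely written as $\Theta=\Theta_+\Theta_-$, with $\Theta_+\in\mc{G}_{\geq\tau}$ and $\Theta_-\in\mc{G}_{<\tau}$. Moreover:
\begin{enumerate}[(i)]
\item each coefficient of $\Theta_\pm$ is a polynomial in finitely many coefficients of $\Theta$, and the factorization respects congruences modulo any power of $z$ or of $w$;
\item if $\norm{\Theta}_t\leq\delta/12$, then $\norm{\Theta_\pm}_{t-4\delta}\leq2\norm{\Theta}_t$;
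\item if $\Theta$ converges, so do $\Theta_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness holds because the two subgroups intersect trivially. Set $[\theta_0]=\Theta$. Given $\theta_k$, split it as $\alpha_k+\beta_k$, where $\alpha_k$ collects the slopes $\geq\tau$, and define $[\theta_{k+1}]=[-\alpha_k][\theta_k][-\beta_k]$. By \eqref{eqn:law},
$$
\theta_{k+1}=(\gamma_k-\alpha_k)-(\alpha_k\circ[\gamma_k]-\alpha_k),\qquad\text{where }\gamma_k=\alpha_k+(\theta_k\circ[-\beta_k]-\theta_k).
$$
So $w^{2^k}$ divides $\theta_k$, and we can take
$$
\Theta_+=[-\alpha_0]^{-1}[-\alpha_1]^{-1}\cdots,\qquad\Theta_-=\cdots[-\beta_1]^{-1}[-\beta_0]^{-1}.
$$
Assertion (i) is clear from this construction.

For (ii), put $\delta_k=2^{-k}\delta$, $t_0=t$, $t_{k+1}=t_k-\delta_k$ and $\epsilon_k=\norm{\theta_k}_{t_k}$. If $\epsilon_k\leq\delta_k/12$, then Lemma \ref{lem:estimates}(ii) gives $\norm{\gamma_k-\alpha_k}_{t_{k+1}}\leq\epsilon_k^2/\delta_k$. Hence $\norm{\gamma_k}_{t_{k+1}}\leq2\epsilon_k$, and a second application gives $\epsilon_{k+1}\leq3\epsilon_k^2/\delta_k\leq\epsilon_k/4$. By induction $\sum_k\norm{\theta_k}_{t-2\delta}\leq\frac43\epsilon_0$, and Lemma \ref{lem:estimates}(iii) concludes.

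Finally, (iii) follows from (ii), since a convergent $\Theta$ has small norm on a small polydisk.
\end{proof}

Taking $\delta=1/8$ we obtain two rules, where $\Pi$ is a product as in Lemma \ref{lem:estimates}(iii):
\begin{align}
\textstyle\sum_k\norm{\Theta_k}_\rr\leq1/8\quad&\Longrightarrow\quad\textstyle\norm{\Pi}_{\rr/2}\leq\sum_k\norm{\Theta_k}_\rr,\label{eqn:ruleP}\\
\norm{\Theta}_\rr\leq1/96\quad&\Longrightarrow\quad\norm{\Theta_\pm}_{\rr/2}\leq2\norm{\Theta}_\rr.\label{eqn:ruleF}
\end{align}

\subsection*{Twisted conjugacy}

We shall work with a model $f_0$, a group, and a linear operator $\sigma$, in one of the following two settings.
\begin{enumerate}[(a)]
\item The model is $f_0=(\lambda z,z^cw)$ with $c\geq1$, the group is $\mc{G}$, and
$$
\sigma\theta=M^{-1}\,\theta\circ f_0,\qquad M=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
$$
\item The model is $f_0=(\lambda z,w^de^{\eta z^l})$ with $d\geq2$, $l\geq1$ and $\eta\geq0$. The group is $\mc{H}=\{(z,we^\theta)\ :\ zw\mid\theta\}$, and $\sigma\theta=d^{-1}\,\theta\circ f_0$. Here $\theta$ is a scalar series and $[\theta]$ stands for $[(0,\theta)]$. The construction in Lemma \ref{lem:factor} shows that $\Theta_\pm\in\mc{H}$ whenever $\Theta\in\mc{H}$.
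\end{enumerate}
In both cases we set $\sigma([\theta])=[\sigma\theta]$. Then $\Theta f_0=f_0\sigma(\Theta)$. Since $f_0\Theta$ determines $\Theta$, it follows that $\sigma$ is a group homomorphism. Moreover $\Psi$ conjugates $f_0\Theta$ to $f_0(\Psi\cdot\Theta)$, where
$$
\Psi\cdot\Theta=\sigma(\Psi)\,\Theta\,\Psi^{-1}.
$$
The operator $\sigma$ strictly increases the order at the origin. Hence it fixes only the identity, and the limit
$$
N(\Theta)=\lim_{k\to\infty}\sigma^{k-1}(\Theta)\cdots\sigma(\Theta)\,\Theta
$$
exists $\mg{m}$-adically. It satisfies $N(\Theta)\cdot\Theta=\id$. So the twisted action of the formal group on itself is simply transitive, and
\begin{equation}\label{eqn:N}
\Theta'=\Psi\cdot\Theta\iff\Psi=N(\Theta')^{-1}N(\Theta).
\end{equation}

\section{The Case $d=1$}

Throughout this section we are in setting (a).

\subsection*{Rigid germs}

\begin{lem}\label{lem:prepare}
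Every rigid saddle of type $(\lambda,c,1)$ is holomorphically conjugated to $f_0\Theta$ for a convergent $\Theta\in\mc{G}$. Every formal conjugacy from $f_0\Theta$ to $f_0\Theta'$ is of the form $\ell\Psi$, where $\ell$ is as in Theorem \ref{thm:normalform}, $\Psi\in\mc{G}$, and $\Psi\cdot\Theta=\ell^{-1}\Theta'\ell$.
\end{lem}

\begin{proof}
After rescaling $z$, the germ is $(\lambda ze^A,z^cwe^B)$ with $A(z,0)\equiv0$ and $B\in\mg{m}$. Conjugating by $(z,we^{\psi(z)})$ adds $\psi(\lambda z)-\psi(z)$ to $B(z,0)$. As $\abs{\lambda}>1$, a convergent $\psi$ makes $B(z,0)\equiv0$. The germ is then $f_0[\theta]$, with $M\theta=(A,B)$.

Let $(zU_1,wU_2)$ be a formal conjugacy. The map $zU_1(z,0)$ commutes with $\lambda z$, so $U_1(z,0)$ is a constant $a$. Comparing the coefficients of $w$ in the second components gives $U_2(\lambda z,0)=a^cU_2(z,0)$. Thus $a^c=1$ and $U_2(z,0)$ is a constant $b$. The map $\ell=(az,bw)$ commutes with $f_0$, and the claim follows.
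\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normalform}]
The normal forms in the statement are the germs $f_0\Theta$ with $\Theta\in\mc{G}_{<c}$ convergent. The homomorphism $\sigma$ adds $c$ to all slopes. It is an isomorphism from $\mc{G}$ onto $\mc{G}_{\geq c}$, whose inverse
$$
\sigma^{-1}(v\,z^nw^m)=\lambda^{cm-n}\,Mv\ z^{n-cm}w^m\qquad(v\in\nC^2)
$$
preserves convergence. Let $\Theta\in\mc{G}$ be convergent.

\emph{Step 1: reduction to bounded slopes.}
Choose $\delta>0$ with $e^{6\delta}<\abs{\lambda}$, and then $\rr=(r,s)$ with $\epsilon:=\norm{\Theta}_0\leq\delta/24$. For $K\geq c$ large enough we have
$$
(1+c)\big(e^{6\delta}/\abs{\lambda}\big)^n\big(e^{6\delta}\abs{\lambda}^cr^{-c}\big)^m\leq\tfrac14\qquad\text{whenever }m\geq1\text{ and }n\geq Km .
$$
This means that $\norm{\sigma^{-1}(X)}_0\leq\frac14\norm{X}_{-6\delta}$ for all $X\in\mc{G}_{\geq K}$.

Let $\mc{B}=\{X\in\mc{G}_{\geq K}:\norm{X}_{-6\delta}\leq4\epsilon\}$. As a set of coefficient sequences, $\mc{B}$ is convex, and compact for the product topology. Factorizing at the slope $K$, consider the map
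$$
X\longmapsto\big(\Theta\,\sigma^{-1}(X)\big)_+ .
$$
For $X\in\mc{B}$ we have $\norm{\Theta\sigma^{-1}(X)}_{-2\delta}\leq2\epsilon$ by Lemma \ref{lem:estimates}(iii). By Lemma \ref{lem:factor}, the map sends $\mc{B}$ continuously into itself. The Schauder--Tychonoff Theorem gives a fixed point $X$. Then $\Theta\sigma^{-1}(X)=XY$ with $Y\in\mc{G}_{<K}$, that is, $\Psi\cdot\Theta=Y$ for the convergent map $\Psi=\sigma^{-1}(X)^{-1}$.

\emph{Step 2: descent.}
We can now assume that $\Theta\in\mc{G}_{<kc}$ for some integer $k$. If $k\geq2$, factorize $\Theta=\Theta_+\Theta_-$ at the slope $c$. Both factors converge, and $\Theta_+=\Theta\Theta_-^{-1}$ has slopes in $[c,kc)$. For $\Psi=\sigma^{-1}(\Theta_+)^{-1}$ we get
$$
\Psi\cdot\Theta=\Theta_-\,\sigma^{-1}(\Theta_+)\in\mc{G}_{<(k-1)c}.
$$
After finitely many steps we reach $\mc{G}_{<c}$.

\emph{Step 3: uniqueness.}
We have $\ell^{-1}[\theta']\ell=[\theta'\circ\ell]$. So by Lemma \ref{lem:prepare} it suffices to show that if $[\theta],[\theta']\in\mc{G}_{<c}$ and $[\psi]\cdot[\theta]=[\theta']$ with $\psi\neq0$, then $\psi$ diverges. Let $w^m$ be the lowest power of $w$ in $\psi$. Then $\sigma\psi-\psi\equiv\theta'-\theta$ modulo $w^{m+1}$. The right hand side contains no monomial $z^{n+cm}w^m$ with $n\geq0$, so
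$$
\psi_{n+cm,m}=\lambda^nM^{-1}\psi_{n,m}\qquad(n\geq0).
$$
Hence $\abs{\psi_{n+kcm,m}}\geq\abs{\lambda}^{cmk(k-1)/2}\abs{\psi_{n,m}}/(1+ck)$ for all $k$, and $\psi$ diverges.
\end{proof}

\subsection*{Divergent conjugacies and analytic curves}

The next result is the key to Theorem \ref{thm:convergence}. It says that the divergence just found cannot cancel along any analytic branch.

\begin{prop}\label{prop:curve}
Let $\Phi$ be a formal conjugacy between two rigid saddles of type $(\lambda,c,1)$. If $\Phi$ maps some analytic branch onto an analytic branch, then $\Phi$ converges.
\end{prop}

\begin{proof}
By Theorem \ref{thm:normalform} and Lemma \ref{lem:prepare}, we can suppose that the germs are $f_0\Theta$ and $f_0\Theta'$ with $\Theta,\Theta'\in\mc{G}_{<c}$, and that $\Phi=[\psi]=N(\Theta')^{-1}N(\Theta)$. If $\Theta=\Theta'$, then $\Phi=\id$. We assume $\Theta\neq\Theta'$ and look for a contradiction. Write
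$$
\Theta'^{-1}\Theta=[\xi],\qquad\xi=w^mP(z)+O(w^{m+1}),
$$
where $P=\sum_{n<cm}P_nz^n$ is a non-zero polynomial with values in $\nC^2$.

\emph{Step 1: the equation of the branch.}
Parametrize the given branch by $\Gamma(\zeta)=(\zeta^p,\zeta^\nu e^{\chi(\zeta)})$, with $p,\nu\geq1$ and $\chi$ convergent. In the parameter $\tilde\zeta=\zeta e^{\psi_1(\Gamma(\zeta))/p}$, its image takes the form $(\tilde\zeta^p,\tilde\zeta^\nu e^{\tilde\chi(\tilde\zeta)})$. The series $\tilde\chi$ converges, because formal Puiseux expansions of an analytic curve converge. Thus
\begin{equation}\label{eqn:H}
H\big(\zeta,\psi(\Gamma(\zeta))\big)=0,\qquad\text{where }H(\zeta,y)=\chi(\zeta)+y_2-\tfrac{\nu}{p}\,y_1-\tilde\chi(\zeta e^{y_1/p}).
\end{equation}
The function $H$ is holomorphic near $0\in\nC^3$, and $\partial_yH=\Lambda+O(\zeta)$ with $\Lambda=(-\nu/p,1)$.

\emph{Step 2: approximating $\psi$.}
Define $\alpha_k$, $\alpha_k'$ and $\psi^{(k)}$ by
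$$
[\alpha_k]=\sigma^{k-1}(\Theta)\cdots\Theta,\qquad[\alpha_k']=\big(\sigma^{k-1}(\Theta')\cdots\Theta'\big)^{-1},\qquad[\psi^{(k)}]=[\alpha_k'][\alpha_k].
$$
Then $\psi^{(k)}\to\psi$ $\mg{m}$-adically, and $[\psi^{(k+1)}]=[\alpha_k'][\xi_k][\alpha_k]$ with $\xi_k=\sigma^k\xi$. Set
$$
q=\abs{\lambda},\qquad\rho_k=q^{-k/p},\qquad h_k=q^{-ck(k+1)/2}\rho_k^\nu .
$$
From now on $k\geq k_0$, with $k_0$ large, and the implied constants do not depend on $k$. We use the polyradius $\rr=(q^{-k},C\rho_k^\nu)$, where $C$ is such that $\Gamma$ maps the disk $\abs{\zeta}\leq\rho_k$ into the polydisk of polyradius $\rr$.

The iterates of the model are $f_0^j=(\lambda^jz,\lambda^{cj(j-1)/2}z^{cj}w)$. So for $j\leq k$, $f_0^j$ maps the polydisk of polyradius $e^{4/k}\rr$ into the one of polyradius
$$
\big(e^4,\ Ce^{4c+4}q^{-cj(j+1)/2}\rho_k^\nu\big).
$$
The series of $\Theta$, $\Theta'$ and $[\xi]$ converge and have bounded slopes, so their norms on $(e^4,s)$ are finite for small $s$. Also $M^{-j}$ has norm $1+cj$. It follows that $\sum_{j<k}\norm{\sigma^j(\Theta)}_{4/k}=O(\rho_k)$, and likewise for $\Theta'$. By Lemma \ref{lem:estimates}(iii) with $\delta=1/k$,
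$$
\norm{\alpha_k}_{2/k}+\norm{\alpha_k'}_{2/k}=O(\rho_k).
$$
The case $j=k$ gives
$$
\norm{\xi_k}_{2/k}=O(kh_k^m),\qquad\norm{\xi_k-\sigma^k(w^mP)}_0=O(kh_k^{m+1}).
$$
Put $\beta_k=\alpha_k+\xi_k\circ[\alpha_k]$. By \eqref{eqn:law},
$$
\psi^{(k+1)}-\psi^{(k)}-\xi_k=\big(\xi_k\circ[\alpha_k]-\xi_k\big)+\big(\alpha_k'\circ[\beta_k]-\alpha_k'\circ[\alpha_k]\big).
$$
Applying Lemma \ref{lem:estimates}(i) and (ii) with $\delta=1/k$, we get $\|\psi^{(k)}\|_0=O(\rho_k)$ and
\begin{equation}\label{eqn:increment}
\big\|\psi^{(k+1)}-\psi^{(k)}-\sigma^k(w^mP)\big\|_0=O(k^2\rho_kh_k^m).
\end{equation}

\emph{Step 3: Taylor coefficients along the branch.}
The convergent series $u_k(\zeta)=H(\zeta,\psi^{(k)}(\Gamma(\zeta)))$ tend $\zeta$-adically to $0$ by \eqref{eqn:H}. By \eqref{eqn:increment}, on the disk $\abs{\zeta}\leq\rho_k$ we have
\begin{equation}\label{eqn:u}
u_{k+1}-u_k=v_k+O(k^2\rho_kh_k^m),
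\end{equation}
where
$$
v_k(\zeta)=e^{m\chi(0)}\lambda^{cmk(k-1)/2}\,\zeta^{pcmk+\nu m}\,\Lambda M^{-k}P(\lambda^k\zeta^p).
$$
Since $\deg P<cm$, no monomial occurs in two different polynomials $v_k$.

Fix $n$ with $P_n=(P_{n,1},P_{n,2})\neq0$. The numbers
$$
\Lambda M^{-k}P_n=P_{n,2}-(ck+\nu/p)P_{n,1}
$$
are bounded away from $0$ for large $k$. Let $K$ be large, set $J=p(cmK+n)+\nu m$, and let
$$
Q(k)=k(cmK+n)-\tfrac12cm\,k(k+1),\qquad\text{so that }h_k^m\rho_k^{-J}=q^{Q(k)} .
$$
The coefficient of $\zeta^J$ in $\sum_kv_k$ has modulus $|e^{m\chi(0)}\Lambda M^{-K}P_n|\,q^{Q(K)}$. By Cauchy's inequality, the error terms in \eqref{eqn:u} contribute to the coefficient of $\zeta^J$ at most a constant times
$$
\sum_{k\geq k_0}k^2\rho_k\,q^{Q(k)}=q^{Q(K)}\sum_{k\geq k_0}k^2\rho_k\,q^{-cm(k-K)^2/2+(n-cm/2)(k-K)}.
$$
As $k^2\rho_k\to0$, this is $o(q^{Q(K)})$ when $K\to\infty$, by dominated convergence in the variable $k-K$. The coefficient of $\zeta^J$ in $u_{k_0}$ grows at most exponentially in $K$, while $Q(K)\sim cmK^2/2$; so it is $o(q^{Q(K)})$ too. Hence for large $K$ the coefficient of $\zeta^J$ in
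$$
u_{k_0}+\sum_{k\geq k_0}(u_{k+1}-u_k)=0
$$
is non-zero, a contradiction.
\end{proof}

\subsection*{Non-rigid germs}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Let $f,g$ be as in \eqref{eqn:form}, and let $\Phi=(zU_1,wU_2)$ be a formal conjugacy from $f$ to $g$. We rigidify both germs by the same blow-ups along the unstable curve, as in \cite{Ru}. Put $k=c+1$ and $\pi(z,w)=(z,z^kw)$. Then $f_2\circ\pi$ is $z^{c+k}w$ times a unit. So the lift $\hat f=\pi^{-1}f\pi$ is a rigid saddle of type $(\lambda,c,1)$, and the same holds for $\hat g$. They are formally conjugated by
$$
\hat\Phi=\pi^{-1}\Phi\pi=\big(z\,U_1\circ\pi,\ w\,(U_2U_1^{-k})\circ\pi\big).
$$

Let $\Gamma$ be the critical branch of $f$ given by Lemma \ref{lem:critical}. Its image $\Phi(\Gamma)$ is a formal branch of the critical set of $g$, so it is analytic. Hence $\Phi$ maps the analytic branch $f^j(\Gamma)$ onto the analytic branch $g^j(\Phi(\Gamma))$ for every $j$. For large $j$ their contact exceeds $k$. They then lift through $\pi$ to analytic branches at the origin, and $\hat\Phi$ maps the first lift onto the second.

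By Proposition \ref{prop:curve}, $\hat\Phi$ converges, and so do $U_1\circ\pi$ and $U_2\circ\pi$. The coefficient of $z^nw^m$ in $U_i$ equals that of $z^{n+km}w^m$ in $U_i\circ\pi$. Therefore $U_1$ and $U_2$ converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
Changes of coordinates tangent to the identity modify the quadratic part of $f_2$ only by a multiple of $z^2$. So, after a diagonal linear change, a generic saddle has the form \eqref{eqn:form} with $f_2=w(z+w+\cdots)$. It has type $(\lambda,1,1)$ and is not rigid. By Theorem \ref{thm:convergence}, only the first assertion needs a proof.

Using $z\exp\sum_{k\geq0}A\circ f^k$ as a new formal coordinate, we can suppose $f_1=\lambda z$. Let $\psi=\sum_{k=1}^N\psi_kz^{N-k}w^k$, with $N\geq2$. Conjugation by $(z,w+\psi)$ does not change the terms of $f_2$ of degree at most $N$, and adds to those of degree $N+1$ the polynomial
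$$
L\psi=\psi_1\lambda^{N-1}z^{N-1}w(z+w)-(z+2w)\psi .
$$
In $L\psi$ the coefficient of $z^Nw$ is $(\lambda^{N-1}-1)\psi_1$. For $2\leq k\leq N$, the coefficient of $z^{N-k}w^{k+1}$ is $-2\psi_k-\psi_{k+1}$, with $\psi_{N+1}=0$. These $N$ coefficients can be prescribed arbitrarily, and they determine $\psi$. So we can remove, degree by degree, all the terms except the multiples of $z^{N-1}w^2$. This proves existence.

Let now $(\phi,wU_2)$ conjugate a normal form $f$ to another one. Then $\phi\circ f=\lambda\phi$, and looking at the lowest non-linear terms we find $\phi=az$. The quadratic terms of the second component give $a=U_2(0)=1$. If $wU_2\neq w$, the lowest homogeneous part $\psi$ of $wU_2-w$ satisfies $L\psi\in\nC z^{N-1}w^2$, which forces $\psi=0$. So the conjugacy is the identity.
\end{proof}

\section{The Case $d\geq2$}

\subsection*{Reduction to skew products}

Fix a formal class \eqref{eqn:formalnf} with $d\geq2$. If $d$ is not a power of $\lambda$ we put $l=1$ and $\varepsilon=0$; otherwise $l$ is defined by $\lambda^l=d$. Conjugation by $(z,we^{\psi(z)})$ multiplies the second component by $e^{\psi(\lambda z)-d\psi(z)}$, so the class contains
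$$
F_0=\big(\lambda z,\ z^cw^de^{\varepsilon z^l}\big).
$$
We work in setting (b), with $\eta=(d-1)\varepsilon$. Choose $\kappa$ with $\kappa^{d-1}=\lambda^c$, and set $\varpi(z,w)=(z,\kappa z^cw^{d-1})$. Then $\varpi F_0=f_0\varpi$.

For $\Theta=[\theta]\in\mc{H}$ put $\tilde\Theta=[\theta\circ\varpi/(d-1)]$, so that $\varpi\tilde\Theta=\Theta\varpi$. The map $\Theta\mapsto\tilde\Theta$ is a homomorphism, and $\tilde\Theta F_0=F_0\widetilde{\sigma(\Theta)}$. Hence $\tilde\Psi$ conjugates $F_0\tilde\Theta$ to $F_0\widetilde{\Psi\cdot\Theta}$. In particular, for convergent $\Theta$ the germ $F_0\tilde\Theta$ is a rigid saddle formally conjugated to $F_0$. We shall write $\ell_a=(az,w)$.

\begin{lem}\label{lem:centralizer}
If $F_0\tilde\Theta$ and $F_0\tilde\Theta'$ are holomorphically conjugated, then there are $a\in\nC^*$ and $b\in\nC$ such that $N(\Theta')^{-1}\ell_a\,[bz^l]\,N(\Theta)$ converges.
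\end{lem}

\begin{proof}
The conjugacy can be written as $\widetilde{N(\Theta')}^{-1}Z\,\widetilde{N(\Theta)}$, where the formal map $Z$ commutes with $F_0$. By Lemma \ref{lem:axes}, $Z=(aze^\phi,a'we^\psi)$ with $\phi,\psi\in\mg{m}$.

If $\chi_k$ is the lowest homogeneous part of a series $\chi$, then $\chi\circ F_0=\chi_k(\lambda z,0)+O(\mg{m}^{k+1})$. The first component of $ZF_0=F_0Z$ reads $\phi\circ F_0=\phi$, so $\phi=0$. The second one then reads
$$
a^ca'^{\,d-1}=1,\qquad\psi\circ F_0-d\psi=\varepsilon(a^l-1)z^l .
$$
If $\lambda^l\neq d$, this gives $\psi=0$. If $\lambda^l=d$, we can remove the monomial $z^l$ from $\psi$ without changing the left hand side. A non-zero remainder would produce a lowest part that is non-zero and contains no $z^l$, which is impossible. So in both cases $\psi$ is a multiple of $z^l$, and $\varpi Z=\ell_a[bz^l]\varpi$ for some $b$.

Therefore $N(\Theta')^{-1}\ell_a[bz^l]N(\Theta)\,\varpi$ converges. Since $\varpi$ is a dominant monomial map, the claim follows.
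\end{proof}

\subsection*{Prescribing the small slopes}

We shall use the following consequence of \eqref{eqn:law}: for scalar series with $z\mid\alpha$ and $z^n\mid\beta$, $n\geq1$,
\begin{equation}\label{eqn:central}
[\alpha][\beta]\equiv[\beta][\alpha]\equiv[\alpha+\beta]\pmod{z^{n+1}}.
\end{equation}
For $\beta=z^ng(w)$ with $g(0)=0$ we set
$$
\beta^*=z^n\sum_{k\geq0}(\lambda^n/d)^k\,g\big(w^{d^k}\big),\qquad\text{so that }\beta^*-\sigma\beta^*\equiv\beta\pmod{z^{n+1}} .
$$
We also write $\mc{H}_{<\tau}=\mc{H}\cap\mc{G}_{<\tau}$, and fix the constants
$$
\epsilon=1/200,\qquad B=10^6\abs{\lambda},\qquad s(\tau)=(24\abs{\lambda})^{-\tau}/40 .
$$

\begin{lem}\label{lem:T}
Let $\tau\geq1$, $\Theta\in\mc{H}$ and $P\in\mc{H}_{<\tau}$. There is a unique $\Psi\in\mc{H}_{<\tau}$ such that $(\Psi\cdot\Theta)_-=P$, where we factorize at the slope $\tau$. Set $T=T_\tau(\Theta,P):=\Psi\cdot\Theta$.
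\begin{enumerate}[(i)]
\item If $\tau\geq\eta R^l$, $\norm{\Theta}_{(R,1)}\leq\epsilon$ and $\norm{P}_{(R,2)}\leq\epsilon/2$, then
$$
\norm{T}_{(R/B,1)}\leq\epsilon,\qquad\norm{\Psi}_{(R/8,\,s(\tau)/8)}\leq5\epsilon .
$$
\item Modulo $z^n$, the maps $\Psi$ and $T$ depend only on $\Theta$ and $P$ modulo $z^n$.
\item Let $\beta=z^ng(w)$ have slopes $<\tau$, and let $P'\in\mc{H}_{<\tau}$. If $\Theta'\equiv\Theta$ and $P'\equiv P[\beta]$ modulo $z^{n+1}$, then $N(T_\tau(\Theta',P'))\equiv N(T)[\beta^*]$ modulo $z^{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=\sigma(\Psi)\Theta$. Then $\Psi\cdot\Theta=X_+(X_-\Psi^{-1})$, so the condition on $\Psi$ is
\begin{equation}\label{eqn:fixed}
\Psi=P^{-1}\big(\sigma(\Psi)\Theta\big)_-,
\end{equation}
and in this case $T=X_+P$. Since $\sigma$ multiplies the order in $w$ by $d$, the right hand side of \eqref{eqn:fixed} is a $w$-adic contraction of $\mc{H}_{<\tau}$. The same is true modulo $z^n$. This proves existence, uniqueness and (ii).

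To prove (i), write $s=s(\tau)$. For $m\geq1$ and $n<\tau m$ we have
$$
\frac{\norm{\sigma(z^nw^m)}_{(R,s)}}{\norm{z^nw^m}_{(R/8,s/8)}}\leq(8\abs{\lambda})^n\big(8se^{\eta R^l}\big)^m\leq\big((8e\abs{\lambda})^\tau\,8s\big)^m\leq\frac15 .
$$
Suppose $\norm{\Psi}_{(R/8,s/8)}\leq5\epsilon$. Then $\norm{\sigma(\Psi)}_{(R,s)}\leq\epsilon$, and \eqref{eqn:ruleP} and \eqref{eqn:ruleF} give successively
$$
\norm{X}_{(R/2,s/2)}\leq2\epsilon,\qquad\norm{X_\pm}_{(R/4,s/4)}\leq4\epsilon,\qquad\norm{P^{-1}X_-}_{(R/8,s/8)}\leq5\epsilon .
$$
So all these bounds hold along the iteration of \eqref{eqn:fixed} started at the identity, and hence at the fixed point.

The monomials of $X_+$ satisfy $n\geq\tau m\geq m\geq1$. Passing from the polyradius $(R/4,s/4)$ to $(2R/B,2)$ multiplies their norms by
$$
(8/B)^n(8/s)^m\leq(8/B)^n(7680\abs{\lambda})^n\leq1/8 .
$$
Thus $\norm{X_+}_{(2R/B,2)}\leq\epsilon/2$, and \eqref{eqn:ruleP} gives the bound for $T=X_+P$.

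To prove (iii), let $\Psi'=\Psi[-\beta^*]$, which belongs to $\mc{H}_{<\tau}$. By \eqref{eqn:central},
$$
\Psi'\cdot\Theta'\equiv T[\beta^*-\sigma\beta^*]\equiv X_+P'\pmod{z^{n+1}}.
$$
So $\Psi'$ is the solution of \eqref{eqn:fixed} for $(\Theta',P')$, modulo $z^{n+1}$. By \eqref{eqn:N}, $N(T_\tau(\Theta',P'))\equiv N(\Theta)\Psi'^{-1}\equiv N(T)[\beta^*]$.
\end{proof}

The next lemma will allow us to defeat all the pairs $(a,b)$ of Lemma \ref{lem:centralizer} at once.

\begin{lem}\label{lem:avoid}
Let $\Omega_1,\ldots,\Omega_J:\nC^2\to\nC^3$ be polynomial maps of degree at most $n\geq1$, and let $\rho>0$. There is $p\in\nC^3$ with $\abs{p}\leq\rho$ such that $\abs{p+\Omega_i(a,b)}>\rho/(48Jn^2)$ for all $i$, $a$, $b$.
\end{lem}

\begin{proof}
Let $k=12n^2$. The polynomials of degree at most $k$ on $\nC^3$ form a space of dimension greater than $k^3/6=2(kn)^2\geq\binom{kn+2}{2}$. So a non-zero one vanishes on the image of $-\Omega_i$. Taking the product over $i$, we get a polynomial $Q\neq0$ of degree at most $D=12Jn^2$ that vanishes on all these images.

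Let $p$ maximize $\abs{Q}$ on the closed polydisk of radius $\rho$, and normalize $Q(p)=1$. Bernstein's inequality on the lines through $0$ gives $\abs{Q}\leq(1+1/D)^D<3$ on the polydisk of radius $\rho(1+1/D)$. By the Schwarz Lemma, $\abs{Q(p')-1}<1$ whenever $\abs{p'-p}\leq\rho/(4D)$. So $Q$ has no zero there.
\end{proof}

\subsection*{Construction of the family}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
We enumerate the entries of $x\in\mc{X}$ as $x_1,x_2,\ldots$, and denote by $i(j)$ the row of the $j$-th entry. We write $x^{<j}$ for the matrix obtained from $x$ by setting $x_j,x_{j+1},\ldots$ equal to $0$.

\emph{Step 1: the scales.}
Put $R_i=B^i$. We choose integers $k_i\geq1$ recursively, and set $\tau_i=d^{k_i}$ and $s_i=s(\tau_i)$. Given $k_1,\ldots,k_{i-1}$, let
$$
\varrho_i=\frac{\min\{1,s_1,\ldots,s_{i-1}\}}{16\,i^2},
$$
and take $k_i$ so large that
\begin{equation}\label{eqn:ki}
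\tau_i\geq\eta R_{i+1}^l,\qquad\abs{\lambda}^{k_i}\geq8R_{i+1}(2/\varrho_i)^4 .
\end{equation}
Next choose integers $m_j\geq2$ such that the sequence $n_j=\tau_{i(j)}m_j$ is strictly increasing, $n_1\geq15$, and
\begin{equation}\label{eqn:nj}
2^{n_j}\geq12\cdot4^j\,\tau_{i(j)}\,n_j^2 .
\end{equation}

\emph{Step 2: the germs.}
For vectors $t_j\in\nC^3$ with $\abs{t_j}\leq(4R_{i(j)+1})^{-n_j}$, to be chosen in Step 3, set
$$
\beta_j=z^{n_j}\sum_{h=1}^3t_{j,h}\,w^{m_j+h},\qquad P_i(x)=\Big[\sum_{i(j)=i}x_j\beta_j\Big].
$$
Then $P_i(x)\in\mc{H}_{<\tau_i}$ and $\norm{P_i(x)}_{(R_{i+1},2)}\leq\sum_j24\cdot2^{-n_j}\leq\epsilon/2$. We define $\Theta_i(x)\in\mc{H}$ and $\Psi_i(x)\in\mc{H}_{<\tau_i}$ by the \emph{descending} recursion
\begin{equation}\label{eqn:recursion}
\Theta_i(x)=T_{\tau_i}\big(\Theta_{i+1}(x),P_i(x)\big)=\Psi_i(x)\cdot\Theta_{i+1}(x).
\end{equation}
If $x$ has finitely many non-zero entries, we start from $\Theta_i(x)=\id$ for large $i$; this is consistent because $T_\tau(\id,\id)=\id$. For general $x$, Lemma \ref{lem:T}(ii) shows that $\Theta_i(x^{<j'})\equiv\Theta_i(x^{<j})$ modulo $z^{n_j}$ when $j'\geq j$, and likewise for $\Psi_i$. We define $\Theta_i(x)$ and $\Psi_i(x)$ as the $z$-adic limits. They satisfy \eqref{eqn:recursion}, and depend only on the rows of $x$ of index at least $i$. By Lemma \ref{lem:T}(i),
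\begin{equation}\label{eqn:bounds}
\norm{\Theta_i(x)}_{(R_i,1)}\leq\epsilon,\qquad\norm{\Psi_i(x)}_{(s_i/8,\,s_i/8)}\leq5\epsilon .
\end{equation}

We set $F_x=F_0\widetilde{\Theta_1(x)}$. These rigid saddles are formally conjugated to $F_0$ and defined on a common polydisk. Each of their Taylor coefficients depends on finitely many entries of $x$, so it is continuous.

If $x\mathrel{E_1}y$, then $\Theta_i(x)=\Theta_i(y)$ for some $i$. Since all the $\Psi_h$ converge, \eqref{eqn:recursion} shows that $F_x$ and $F_y$ are holomorphically conjugated. It remains to choose the $t_j$ so that the converse holds.

\emph{Step 3: the choice of $t_j$.}
Write $N_i(x)=N(\Theta_i(x))$, and
$$
\Xi_i(x,y;a,b)=\ell_a^{-1}N_i(y)^{-1}\ell_a\,[bz^l]\,N_i(x).
$$
Fix $j$, let $i=i(j)$, and suppose that $t_1,\ldots,t_{j-1}$ have been chosen. By the \emph{$j$-th test vector} of a map $[\omega]$ we mean the vector of the coefficients in $\omega$ of the three monomials
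$$
z^{n_j}w^{(m_j+h)\tau_i},\qquad h=1,2,3 .
$$
These monomials have degree at most $4n_j$. The ratio of two of the numbers $m_j+h$ lies strictly between $1/2$ and $2$, so it is a power of $d$ only when they are equal. Hence the $j$-th test vector of $[\beta_j^*]$ is
$$
p_j=(\lambda^{n_j}/d)^{k_i}\,t_j .
$$

Let $\Omega_{x,y}(a,b)$ be the $j$-th test vector of $\Xi_i(x^{<j},y^{<j};a,b)$. It depends only on $t_1,\ldots,t_{j-1}$ and on the first $j-1$ entries of $x$ and $y$, so we get at most $4^{j-1}$ maps. They are polynomial in $(a,b)$ of degree at most $n_j$, because $\ell_a^{-1}[\theta]\ell_a=[\theta(az,w)]$, so that each factor $a$ or $b$ comes with at least one factor $z$.

As $t_j$ ranges over its allowed values, $p_j$ covers the polydisk of radius
$$
\rho=\tau_i^{-1}\big(\abs{\lambda}^{k_i}/(4R_{i+1})\big)^{n_j}\geq\tau_i^{-1}\,2^{n_j}(2/\varrho_i)^{4n_j},
$$
by \eqref{eqn:ki}. By Lemma \ref{lem:avoid} and \eqref{eqn:nj}, we can choose $t_j$ so that
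\begin{equation}\label{eqn:gap}
\abs{p_j+\Omega_{x,y}(a,b)}>(2/\varrho_i)^{4n_j}\qquad\text{for all }x,y,a,b .
\end{equation}

\emph{Step 4: conjugated germs have the same tail.}
Suppose that $F_x$ and $F_y$ are holomorphically conjugated. By Lemma \ref{lem:centralizer} there are $a,b$ such that $\Xi_1=\Xi_1(x,y;a,b)$ converges. By \eqref{eqn:N} and \eqref{eqn:recursion} we have $N_i=N_1\Psi_1\cdots\Psi_{i-1}$. So
$$
\Xi_i=\Big(\ell_a^{-1}\Psi_1(y)\cdots\Psi_{i-1}(y)\,\ell_a\Big)^{-1}\,\Xi_1\,\Psi_1(x)\cdots\Psi_{i-1}(x).
$$
Since the $\Psi_h$ have no constant term, \eqref{eqn:bounds} gives $\norm{\Psi_h}_{(i\varrho_i,i\varrho_i)}\leq5\epsilon/(2i)$ for $h<i$. Choose $i_0\geq\abs{a}$ such that $\norm{\Xi_1}_{(\varrho_i,\varrho_i)}\leq1/10$ for all $i\geq i_0$. For such $i$, the norms on $(\varrho_i,\varrho_i)$ of $\Xi_1$, of the $\Psi_h(x)$ and of the $\ell_a^{-1}\Psi_h(y)\ell_a$ add up to at most $1/10+5\epsilon=1/8$. By \eqref{eqn:ruleP},
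\begin{equation}\label{eqn:upper}
\norm{\Xi_i}_{(\varrho_i/2,\,\varrho_i/2)}\leq1/8\qquad(i\geq i_0).
\end{equation}

Assume that $x_j=1$ and $y_j=0$ for some $j$ with $i=i(j)\geq i_0$. Modulo $z^{n_j+1}$ we have $\Theta_{i+1}(x)\equiv\Theta_{i+1}(x^{<j})$ and $P_i(x)\equiv P_i(x^{<j})[\beta_j]$. So Lemma \ref{lem:T}(iii) gives
$$
N_i(x)\equiv N_i(x^{<j})[\beta_j^*],\qquad\text{while}\qquad N_i(y)\equiv N_i(y^{<j}).
$$
By \eqref{eqn:central}, the $j$-th test vector of $\Xi_i$ is $\Omega_{x,y}(a,b)+p_j$. By \eqref{eqn:upper} its norm is at most $(2/\varrho_i)^{4n_j}$, which contradicts \eqref{eqn:gap}.

Hence $x_j\leq y_j$ outside finitely many rows. Exchanging $x$ and $y$, we conclude that $x\mathrel{E_1}y$.
\end{proof}

\section{Some Remarks and Examples}

\begin{exa}
The germs $(\lambda z(1+w),zw)$ and $(\lambda z,zw(1+w))$ of \cite[Counterexamples 3.10 and 3.12]{Ru} are already in the normal form of Theorem \ref{thm:normalform}. So they are holomorphically conjugated neither to $(\lambda z,zw)$ nor to each other. Likewise the germs
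$$
\big(\lambda z(1+w),\ zw(1+tw)\big),\qquad t\in\nC,
$$
are all formally conjugated, and lie in pairwise distinct holomorphic classes.
\end{exa}

\begin{rem}
Blowing up along the unstable curve loses formal information. By \eqref{eqn:formalnf}, all the saddles of type $(\lambda,c,1)$ have formally conjugated rigidifications $\hat f$. On the other hand, the proof of Theorem \ref{thm:convergence} shows that the formal class of a non-rigid $f$ determines the \emph{holomorphic} class of $\hat f$. For a generic saddle, the one-variable series $b$ of Corollary \ref{cor:generic} thus determines both two-variable series $A,B$ of $\hat f$, up to rescaling $w$.
\end{rem}

\begin{rem}\label{rem:elliptic}
The quotient of $\nC^*\times\nC$ by $(\lambda z,z^cw)$ is a line bundle $L$ of degree $c$ over the elliptic curve $E=\nC^*/\lambda^{\nZ}$. Similarly, the orbit space of a saddle with $d=1$ near its punctured unstable curve is a germ of surface along $E$, in which $E$ has self-intersection $c$. These are the embeddings studied in \cite{Il}. The number $cm$ of monomials of $\mc{A}_c$ of degree $m$ in $w$ is the dimension of $H^1(E,L^{-m})$. For $d\geq2$ the germ is not injective near the unstable curve, and this quotient is not available.
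\end{rem}

\begin{rem}
Two questions remain open here. We do not know whether the conclusion of Theorem \ref{thm:wild} also holds inside the formal classes of non-rigid saddles with $d\geq2$. We also say nothing about $\abs{\lambda}=1$, where the problem contains the classification of indifferent germs in one variable.
\end{rem}

\end{document}
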